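# An elementary proof of Nakamura's Rohlin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that an automorphism of a unital Kirchberg algebra has the Rohlin property if and only if all its nonzero powers are outer. Beyond basic C\*-algebra theory, it uses only the definition of pure infiniteness and the completely positive approximation property.

## 1. Introduction

A unital C\*-algebra $A$ of dimension at least two is *purely infinite simple* if for every nonzero $a\ge0$ there is $x\in A$ with $x^*ax=1$. It is a *Kirchberg algebra* if it is also separable and nuclear. We use nuclearity in its standard form [BO, Theorem 3.8.7]: $\mathrm{id}_A$ is a point-norm limit of maps $\psi\circ\varphi$, where $\varphi:A\to M_n$ and $\psi:M_n\to A$ are completely positive.

An automorphism $\alpha$ of $A$ is *aperiodic* if $\alpha^k$ is outer for all $k\neq0$. It has the *Rohlin property* if for every $M\ge1$, finite $F\subset A$ and $\varepsilon>0$ there are projections $e_i$ $(i\in\mathbb Z/M)$ and $f_j$ $(j\in\mathbb Z/(M+1))$ in $A$ such that $\sum_ie_i+\sum_jf_j=1$ and

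$$\|\alpha(e_i)-e_{i+1}\|,\quad \|\alpha(f_j)-f_{j+1}\|,\quad \|[e_i,a]\|,\quad \|[f_j,a]\|$$

are less than $\varepsilon$ for all $i,j$ and all $a\in F$.

**Theorem** (Nakamura). *An automorphism of a unital Kirchberg algebra is aperiodic if and only if it has the Rohlin property.*

### Previous proofs

Kishimoto [K3] proved the theorem for the Cuntz algebras $\mathcal O_n$ with $n$ finite. The main theorem of [N1] is the case in which $A$ lies in the bootstrap category, $K_1(A)=0$ and $\alpha$ is approximately inner. That proof uses the Kirchberg–Phillips classification to write $A$ as a crossed product of an AF algebra by an endomorphism.

Nakamura removed these three hypotheses in [N2, Theorem 1]. This is the simplest earlier proof known to me, and it remains the standard reference (see, for example, [V]). It has four ingredients; see also the account in [IM, §§2–3].

1. The central sequence algebra $A_\omega\cap A'$ is purely infinite simple [KP, Proposition 3.4]. This rests on Kirchberg's dilation theorem for nuclear maps [KP, Proposition 1.4].
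2. Outer automorphisms of $A$ remain outer on $A_\omega\cap A'$ [N2, Lemma 2].
3. Kishimoto's theorem on outer automorphisms [K1, Lemma 1.1] gives projections almost orthogonal to their translates. Its usual proofs rely on the spectral theory of automorphisms and on Sakai's theorem on derivations; see [R, §2].
4. Comparison of projections and Kishimoto's constructions [K2, K3] turn these projections into towers.

The later theory of general group actions [S, GS] also builds on ingredients 1–3.

### What is new

The contribution is the proof. It establishes the theorem in the generality of [N2], and hence the main theorem of [N1], without quoting any of the four ingredients.

- Ingredients 1 and 2 are bypassed. We never need to know the structure of the central sequence algebra.
- Ingredient 3 is replaced by a norm-minimisation argument (Lemma 1), which I have not found in the literature. Applied to the identity automorphism, the same lemma replaces the excision of states that underlies Kirchberg's dilation theorem.
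- We construct central *isometries* with orthogonal translates directly. Both towers are then given by explicit formulas (Lemma 4), with no comparison of projections and no K-theory.

Several ideas are borrowed. The shrinking of sets in Lemma 1 follows the pattern of Dixmier's averaging theorem; see [R] for twisted averaging. The sums $\sum x_ivy_i$ in Proposition 2 come from Kirchberg's dilation argument and from Matui–Sato [MS]; a related equivariant statement for tracial algebras is [Na, Lemma 2.3]. The conclusion of Proposition 2 is known as isometric shift-absorption [GS], where it is derived from ingredients 1–3 by way of [IM]. Averaging along an orbit, and absorbing a remainder by perturbing eigenvalues, go back to Kishimoto [K2, K3].

## 2. Compression by isometries

Let $A$ be unital and purely infinite simple. Isometries $v,w$ are called *orthogonal* if $v^*w=0$.

Let $h=h^*\in A$, $\lambda\in\operatorname{sp}(h)$ and $\varepsilon>0$. Take a continuous function $g\ge0$ with $g(\lambda)=1$ that vanishes outside $[\lambda-\varepsilon,\lambda+\varepsilon]$. Choose $x$ with $x^*g(h)^2x=1$. Then $w=g(h)x$ is an isometry and $\|w^*hw-\lambda1\|\le\varepsilon$. This has two consequences.

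**(A)** If $h\ge0$ and $\|w^*hw\|\ge\gamma$ for every isometry $w\in A$, then $h\ge\gamma1$.

**(B)** $A$ contains pairwise orthogonal isometries $s_1,s_2,\dots$

For (B), take $h$ non-scalar and two functions $g$ with disjoint supports. They give orthogonal isometries $v,w$, and we put $s_i=v^iw$. We fix the $s_i$ from now on.

**Lemma 1.** *Let $\beta\in\operatorname{Aut}(A)$ and $a\in A$, and let $S(a)$ be the norm closure of*

$$\{w^*a\beta(w): w\in A\text{ an isometry}\}.$$

*If $\beta=\mathrm{id}$, then $S(a)$ contains a scalar. If $\beta$ is outer, then $S(a)$ contains $0$.*

*Proof.* Write $a_w=w^*a\beta(w)$. Since $(a_v)_w=a_{vw}$, we have $S(b)\subset S(a)$ whenever $b\in S(a)$.

*Claim: for every $\eta>0$ there is $a'\in S(a)$ with $\operatorname{diam}S(a')\le4\eta$.*

Let $\delta=\inf\{\|d\|:d\in S(a)\}$. For $d\in S(a)$ and any isometry $w$,

$$\|\beta(w)^*d^*d\,\beta(w)\|=\|d\beta(w)\|^2\ge\|d_w\|^2\ge\delta^2 .$$

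As $\beta(w)$ runs through all isometries, (A) gives $d^*d\ge\delta^21$ for every $d\in S(a)$.

Choose $b\in S(a)$ with $\|b\|^2\le\delta^2+\eta^2$. Let $v,w$ be orthogonal isometries and put $y=v^*b\beta(w)$. Then

$$y^*y+\delta^21\le y^*y+(b_w)^*b_w=\beta(w)^*b^*(vv^*+ww^*)\,b\,\beta(w)\le(\delta^2+\eta^2)1 .$$

Thus $\|v^*b\beta(w)\|\le\eta$ for every pair of orthogonal isometries $v,w$. The isometries $z_\pm=(v\pm w)/\sqrt2$ are also orthogonal, so

$$\|b_v-b_w\|=\|z_+^*b\beta(z_-)+z_-^*b\beta(z_+)\|\le2\eta .$$

Take $v=s_1u$, with $u$ an arbitrary isometry, and $w=s_2$. It follows that $S(b_{s_1})$ lies within $2\eta$ of $b_{s_2}$. This proves the claim with $a'=b_{s_1}$.

Repeated use of the claim gives nonempty closed sets $S(a)\supset S(a')\supset S(a'')\supset\cdots$ whose diameters tend to $0$. Their intersection is a single point $c$. Each of the sets is invariant under $d\mapsto d_w$, so $c_w=c$ for every isometry $w$. Since unitaries span $A$, we obtain

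$$xc=c\beta(x)\qquad(x\in A).$$

The centre of $A$ is $\mathbb C1$, so $c$ is a scalar if $\beta=\mathrm{id}$. In general this relation and its adjoint show that $c^*c$ and $cc^*$ are central, so both equal $\|c\|^21$. If $c\ne0$, then $u=c/\|c\|$ is a unitary with $\beta(x)=u^*xu$. Hence $c=0$ if $\beta$ is outer. ∎

## 3. Central isometries with orthogonal translates

In this section $A$ is a unital Kirchberg algebra and $\alpha$ is aperiodic.

Let $\mathcal R$ be the set of maps $\theta:A\to A$ with the following property: for every finite $F\subset A$, $K\in\mathbb N$ and $\varepsilon>0$ there is $v\in A$ with

$$\|v^*a\,\alpha^k(v)-\delta_{k,0}\,\theta(a)\|<\varepsilon\qquad(a\in F,\ |k|\le K).$$

The set $\mathcal R$ is closed under point-norm limits. Moreover, for $x_1,\dots,x_n,y_1,\dots,y_n\in A$,

$$\theta\in\mathcal R\quad\Longrightarrow\quad\Big(a\mapsto\sum_{i,j}y_i^*\,\theta(x_i^*ax_j)\,y_j\Big)\in\mathcal R. \tag{1}$$

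Indeed, $v'=\sum_ix_ivy_i$ satisfies

$$v'^*a\,\alpha^k(v')=\sum_{i,j}y_i^*\,\big[v^*\,x_i^*a\alpha^k(x_j)\,\alpha^k(v)\big]\,\alpha^k(y_j),$$

so it suffices to choose $v$ for the finitely many elements $x_i^*a\alpha^k(x_j)$, with a small enough tolerance.

**Proposition 2.** $\mathrm{id}_A\in\mathcal R$.

*Proof.* We regard functionals on $A$ as maps into $\mathbb C1\subset A$.

*Step 1: $\mathcal R$ contains a state.* Fix $(F,K,\varepsilon)$. Call an isometry $w$ *good* for $(a,k)$ if $w^*a\alpha^k(w)$ has distance less than $\varepsilon$ from $\mathbb C1$ when $k=0$, and from $0$ when $k\ne0$.

If $w$ is good for $(a,k)$, then so is $ww'$ for every isometry $w'$. If $w$ is any isometry, Lemma 1 applied to $w^*a\alpha^k(w)$ and $\beta=\alpha^k$ gives an isometry $w'$ such that $ww'$ is good for $(a,k)$. Treating the pairs one at a time, we obtain an isometry $w$ that is good for all $a\in F$ and $|k|\le K$.

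Fix any state $\tau$ on $A$. Then $\|w^*aw-\tau(w^*aw)1\|<2\varepsilon$ for $a\in F$. The states $\tau(w^*\cdot w)$ form a net indexed by the triples $(F,K,\varepsilon)$. Any weak\* cluster point $\omega$ of this net is a state in $\mathcal R$.

*Step 2: $\mathcal R$ contains every positive functional.* By (1) with $y_i=s_i$, it contains the convex cone $C$ of functionals $a\mapsto\sum_i\omega(x_i^*ax_i)$.

Suppose that $h=h^*$ and $\sigma(h)\ge0$ for all $\sigma\in C$. Then $h$ is positive in the GNS representation of $\omega$. This representation is faithful because $A$ is simple, so $h\ge0$. By Hahn–Banach separation, $C$ is therefore weak\* dense in the set of positive functionals.

*Step 3: $\mathcal R$ contains $\psi\circ\varphi$ for all completely positive $\varphi:A\to M_n$ and $\psi:M_n\to A$.* Define

$$\rho(b)=\sum_{i,j=1}^n\varphi(s_i^*bs_j)_{ij}.$$

This functional is positive, since it is a vector functional applied to the block matrix $[\varphi(s_i^*bs_j)]_{i,j}$, which is positive when $b\ge0$. It satisfies $\rho(s_ias_j^*)=\varphi(a)_{ij}$.

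Let $E_{ij}$ be the matrix units of $M_n$. The matrix $[\psi(E_{ij})]\in M_n(A)$ is positive, so it equals $Z^*Z$ for some $Z=[z_{ij}]$. With $y_j=\sum_ls_lz_{lj}$ we have $\psi(E_{ij})=y_i^*y_j$. Therefore

$$\psi(\varphi(a))=\sum_{i,j}y_i^*\,\rho(s_ias_j^*)\,y_j ,$$

and $\psi\circ\varphi\in\mathcal R$ by Step 2 and (1).

By nuclearity, $\mathrm{id}_A$ is a point-norm limit of such maps. ∎

Let $A_\infty=\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A)$, with $A$ embedded as the constant sequences. The automorphism $\alpha$ acts termwise on $A_\infty$ and preserves $A_\infty\cap A'$.

**Lemma 3.** *For every $N\ge1$ there are pairwise orthogonal isometries $t_j\in A_\infty\cap A'$ $(j\in\mathbb Z/N)$ with $\alpha(t_j)=t_{j+1}$.*

*Proof.* Let $1\in F_1\subset F_2\subset\cdots$ be finite sets with dense union in $A$. Proposition 2, applied to $\bigcup_{i=0}^{mN}\alpha^{-i}(F_m)$, gives $v_m\in A$ with

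$$\|\alpha^i(v_m)^*\,a\,\alpha^j(v_m)-\delta_{ij}a\|<m^{-2}\qquad(a\in F_m,\ 0\le i,j\le mN).$$

Put $u_m=m^{-1/2}\sum_{l=0}^{m-1}\alpha^{lN}(v_m)$. For $a\in F_m$ and $0\le j<N$ we get

$$\|u_m^*a\,\alpha^j(u_m)-\delta_{j,0}a\|\le\frac1m,\qquad\|\alpha^N(u_m)-u_m\|\le\frac{2\|v_m\|}{\sqrt m}.$$

Taking $a=1$ shows that $\|v_m\|^2\le2$ and $\|u_m\|^2\le2$. So $(u_m)$ defines an element $t\in A_\infty$ with

$$\alpha^N(t)=t,\qquad t^*a\,\alpha^j(t)=\delta_{j,0}\,a\qquad(a\in A,\ 0\le j<N).$$

In particular, the elements $t_j=\alpha^j(t)$, $j\in\mathbb Z/N$, are pairwise orthogonal isometries. They commute with $A$, because for $a\in A$

$$(at-ta)^*(at-ta)=t^*a^*at-(t^*a^*t)a-a^*(t^*at)+a^*a=0 .\qquad∎$$

## 4. The towers

**Lemma 4.** *Let $\alpha$ be an automorphism of a unital C\*-algebra $D$, and let $t_j\in D$ $(j\in\mathbb Z/N)$ be pairwise orthogonal isometries with $\alpha(t_j)=t_{j+1}$. Suppose that $M$ divides $N$ and $M+1$ divides $N+1$. Then there are projections $e_i$ $(i\in\mathbb Z/M)$ and $f_j$ $(j\in\mathbb Z/(M+1))$ in $D$ with*

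$$\sum_ie_i+\sum_jf_j=1,\qquad\alpha(e_i)=e_{i+1},\qquad\|\alpha(f_j)-f_{j+1}\|\le\frac{4\pi}{N+1}.$$

*Proof.* The projection $r=1-\sum_jt_jt_j^*$ is fixed by $\alpha$, and $rt_j=0$ for all $j$. The projections

$$e_i=\sum_{j\equiv i\ (\mathrm{mod}\ M)}t_j(1-r)t_j^*$$

satisfy $\alpha(e_i)=e_{i+1}$. What remains of the unit is

$$q=1-\sum_ie_i=r+\sum_jt_jrt_j^* .$$

Let $\zeta=\exp(2\pi\mathrm i/N)$ and put

$$x_k=N^{-1/2}\sum_{j\in\mathbb Z/N}\zeta^{-jk}\,t_jr\quad(0\le k<N),\qquad x_N=r .$$

For $0\le k,l\le N$ we have

$$x_kr=x_k,\qquad x_k^*x_l=\delta_{kl}\,r,\qquad\sum_{k=0}^Nx_kx_k^*=q,\qquad\alpha(x_k)=\zeta^kx_k .$$

The last identity holds for $k=N$ because $\zeta^N=1$. Hence $\iota(E_{kl})=x_kx_l^*$ defines a \*-homomorphism $\iota:M_{N+1}\to D$ with

$$\iota(1)=q,\qquad\alpha\circ\iota=\iota\circ\operatorname{Ad}U,\qquad\text{where }U=\operatorname{diag}(1,\zeta,\dots,\zeta^N).$$

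Let $\xi=\exp(2\pi\mathrm i/(N+1))$ and $V=\operatorname{diag}(1,\xi,\dots,\xi^N)$. Then

$$\|U-V\|\le\max_{0\le k\le N}2\pi k\Big(\frac1N-\frac1{N+1}\Big)=\frac{2\pi}{N+1}.$$

The vectors $g_l=(1,\xi^l,\dots,\xi^{Nl})$, $l\in\mathbb Z/(N+1)$, form an orthogonal basis of $\mathbb C^{N+1}$, and $Vg_l=g_{l+1}$. Let $Q_j$ be the projection onto the span of those $g_l$ with $l\equiv j\pmod{M+1}$. Then $\sum_jQ_j=1$ and $VQ_jV^*=Q_{j+1}$.

The projections $f_j=\iota(Q_j)$ therefore sum to $q$, and

$$\|\alpha(f_j)-f_{j+1}\|\le\|UQ_jU^*-VQ_jV^*\|\le2\|U-V\|\le\frac{4\pi}{N+1}.\qquad∎$$

## 5. Proof of the theorem

Suppose that $\alpha$ is aperiodic, and let $M$, $F$ and $\varepsilon$ be given. Put $N=M+LM(M+1)$, with $L\in\mathbb N$ so large that $4\pi/(N+1)<\varepsilon$. Then $M$ divides $N$, and $M+1$ divides $N+1=(M+1)(1+LM)$. By Lemma 3 we may apply Lemma 4 in $D=A_\infty\cap A'$.

The resulting projections $e_i,f_j$ lift to projections in $\ell^\infty(\mathbb N,A)$ with sum $1$. To see this, lift the first by functional calculus, lift the next in the same way inside the complementary corner, and so on, taking the remainder as the last lift. For large $n$, the $n$-th terms of these lifts satisfy all the conditions of the Rohlin property.

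Conversely, suppose that $\alpha$ has the Rohlin property and that $\alpha^k=\operatorname{Ad}u$ for some $k\ne0$. We may assume $k\ge1$. Take towers for $M=k+1$, $F=\{u\}$ and $\varepsilon=1/(k+1)$. Let $e$ be a nonzero projection in one of the towers, and let $e'$ be the projection $k$ steps further round the same tower. Both towers have height greater than $k$, so $ee'=0$. Hence

$$1=\|e-e'\|\le\|e-ueu^*\|+\|\alpha^k(e)-e'\|<\varepsilon+k\varepsilon=1,$$

a contradiction. ∎

Algebras in the bootstrap category are separable and nuclear by definition. Every algebra considered in [N1] is therefore a unital Kirchberg algebra, and the main theorem of [N1] is a special case of what we have proved.
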